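\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Topological recursion of minimal order]
{$\cW$-algebra constraints and topological recursion of minimal order for isolated singularities}
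\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which isolated hypersurface singularities, and at which points of their miniversal unfoldings, the total ancestor potential satisfies a topological recursion of finite order. This happens exactly when all critical points are simple, and the least possible order is then the largest of their Coxeter numbers. We give a recursion of this order in closed form. For the total descendant potential of an $ADE$-singularity it involves only the root system, and the dilaton shift turns it into the constraints for an explicit set of free generators of the $\cW$-algebra.
\end{abstract}

\maketitle

\section{Introduction}

Givental \cite{G1} associated a total ancestor potential $\cA_t$ with each semi-simple point $t$ in the base of a miniversal unfolding of an isolated singularity. It is computed by the local Eynard--Orantin recursion, which is quadratic \cite{DOSS,M1}. The potential extends analytically to all $t$ \cite{M2}, but the kernel of that recursion does not. For a simple singularity the most degenerate value $\cA_0$ is the total descendant potential $\cD$. In type $A_N$, a recursion of order $N+1$ for $\cD$ was obtained in \cite{DNOPS} and \cite{M} from the construction of Bouchard and Eynard \cite{BE}. Milanov \cite{M} identified it with the constraints for a generating set of the $\cW$-algebra. He raised the problem of finding such a recursion in general, and asked for other cases in which it gives generators of a $\cW$-algebra.

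The closest later result is due to Borot, Bouchard, Chidambaram, Creutzig and Noshchenko \cite{BBCCN}. They treat spectral curves with higher ramification, and they bring the $\cW$-constraints of Bakalov--Milanov \cite{BM}, whose solution is unique by Liu--Yang--Zhang \cite{LYZ}, to the form of a recursion. This recursion is explicit in types $A$ and $D$. In type $E$ it is expressed through generators of the $\cW$-algebra which are not given in closed form. For an arbitrary singularity, a cubic recursion at generic points of the caustic was found in \cite{M2}.

In this paper we settle the problem of finite order recursions for every isolated hypersurface singularity, every primitive form and every $t$. We construct an explicit recursion whenever the critical points are simple, prove that its order cannot be lowered, and prove that in all other cases no recursion of finite order exists. The last two statements concern arbitrary differential operators, which need not come from a spectral curve or a vertex algebra. Frobenius manifolds that do not arise from singularities are not treated here.

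\subsection{Results}
Let $F_t$, $t\in B$, be a miniversal unfolding of an isolated singularity $f=F_0$ of multiplicity $N$, and fix a primitive form. The potential
\[
\cA_t=\exp\Big(\sum_{g\ge0}\hbar^{g-1}\cF^{(g)}(\bt)\Big)
\]
is a series in the variables $\bt=\{t_{k,a}\}$, $k\ge0$, $1\le a\le N$. Put $\partial_{k,a}=\partial/\partial t_{k,a}$ and assign degree $1$ to $t_{k,a}$ and $\hbar\partial_{k,a}$, and degree $2$ to $\hbar$. By a \emph{recursion} for $\cA_t$ we mean a system of equations
\begin{equation}\label{def}
\hbar\,\partial_{k,a}\cA_t=L_{k,a}\,\cA_t,\qquad
L_{k,a}=\sum_{2g+|\bi|+|\bj|\ge2}b_{k,a}^{g,\bi,\bj}\,\hbar^g\,\bt^{\bi}(\hbar\partial)^{\bj},
\end{equation}
where $g\ge0$, $\bi$ and $\bj$ are multi-indices, and the coefficients are arbitrary complex numbers. The sums may be infinite. Such a system expresses each correlator of genus $g$ with $n\ge1$ insertions through correlators with smaller $2g+n$.

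The \emph{order} of $L_{k,a}$ is the supremum of the degrees of its terms, and the order of the recursion is the supremum over all $k,a$. Form \eqref{def} is that of the higher Airy structures of \cite{KS,BBCCN}, and it includes all the recursions mentioned above. If the order is not restricted, there is always the tautological choice $L_{k,a}=\hbar\,\partial_{k,a}(\log\cA_t)$.

\begin{theorem}\label{t1}
Let $t\in B$ be arbitrary.

\emph{(a)} Suppose that all critical points of $F_t$ are simple, and let $h$ be the largest of their Coxeter numbers. Then $\cA_t$ satisfies the explicit recursion \eqref{global} of order $h$. It satisfies no recursion of smaller order.

\emph{(b)} If $F_t$ has a critical point which is not simple, then every recursion for $\cA_t$ contains an operator $L_{k,a}$ of infinite order.
\end{theorem}

In particular, $\cA_0$ satisfies a recursion of finite order if and only if $f$ is simple, and the order $N+1$ in \cite{M} is optimal. A quadratic recursion for $\cA_t$ exists if and only if $F_t$ is a Morse function.

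\subsection{Simple singularities}\label{sec:ADE}
When $f$ is simple and $t=0$, the recursion can be written down from the root system $\Delta\subset\h$. Let $(\ |\ )$ be the invariant form for which roots have square $2$. Let $h$ be the Coxeter number and $m_1,\dots,m_N$ the exponents. We attach to each exponent $m_a$ a Weyl group orbit $O_a\subset\h$:
\begin{center}
\begin{tabular}{ll}
$A_N$: & the weights of the standard representation;\\
$D_N$: & the weights of the vector representation for $m_a=1,3,\dots,2N-3$,\\
& those of a half-spin representation for the remaining exponent $N-1$;\\
$E_6$, $E_7$: & the weights of a representation of dimension $27$, respectively $56$;\\
$E_8$: & the $240$ roots.
\end{tabular}
\end{center}
Put $\delta=1$ for $E_8$ and $\delta=0$ otherwise. Writing $[\epsilon^j]$ for the coefficient of $\epsilon^j$, define
\[
S_a(\xi)=[\epsilon^{m_a+1}]\Big(\sum_{\chi\in O_a}e^{\epsilon(\chi|\xi)}+\delta\,\epsilon^2(\xi|\xi)\Big),\qquad\xi\in\h.
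\]
Let $\sigma$ be a Coxeter element and $\gamma\ne0$ an eigenvector with eigenvalue $\eta=e^{2\pi\sqrt{-1}/h}$. The vectors $\gamma_a=\grad S_a(\gamma)$ form a basis of $\h$ (see Section \ref{sec:inv}). Denote the dual basis by $\gamma^a$. Put $s_a=m_a/h$ and rescale the variables by
\[
x_{k,a}=t_{k,a}/(s_a)_k,\qquad (s)_k=s(s+1)\cdots(s+k-1).
\]
We need the $\h$-valued operators
\[
\Phi(\lambda)=\sum_{k,a}\Big(\gamma_a\,\lambda^{k-1+s_a}x_{k,a}
+\gamma^a\,(k+s_a)\lambda^{-k-1-s_a}\,\hbar\frac{\partial}{\partial x_{k,a}}\Big),
\qquad \Psi(\lambda)=\lambda^{1/h}\gamma+\Phi(\lambda),
\]
and the propagators
\begin{equation}\label{P0}
P_{\alpha\beta}(\lambda,\mu)=\partial_\lambda\partial_\mu\sum_{j=1}^{h-1}(\alpha|\sigma^j\beta-\beta)\log(\lambda^{1/h}-\eta^j\mu^{1/h}).
\end{equation}
With $\lambda_\pm=\lambda\pm\epsilon\hbar^{1/2}/2$, put
\[
C_\chi=\prod_{j=1}^{h-1}\Bigg(1+\frac{(\lambda_+^{1/h}-\lambda_-^{1/h})^2}{4(\lambda_+\lambda_-)^{1/h}\sin^2(\pi j/h)}\Bigg)^{(\chi|\chi-\sigma^j\chi)/2}
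\]
and
\begin{equation}\label{Xa}
\begin{split}
X_a(\lambda)=[\epsilon^{m_a+1}]\bigg(&\sum_{\chi\in O_a}C_\chi\ {:}\exp\Big(\hbar^{-1/2}\int_{\lambda_-}^{\lambda_+}(\chi|\Psi(\mu))\,d\mu\Big){:}\\
&+\delta\,\epsilon^2\Big({:}(\Psi(\lambda_+)|\Psi(\lambda_-)){:}+\hbar\sum_{b}P_{\gamma_b\gamma^b}(\lambda_+,\lambda_-)\Big)\bigg),
\end{split}
\end{equation}
where the normal ordering places derivatives on the right. Let $\widetilde X_a$ be the sum of the terms of degree at least $2$ in $X_a$, and define $\Omega^{(g)}_a(\lambda;\bt)$ by
\[
\widetilde X_a(\lambda)\,\cD=\Big(\sum_{g\ge0}\hbar^g\,\Omega^{(g)}_a(\lambda;\bt)\Big)\cD.
\]
The choice of $\gamma$ fixes the scale of the primitive form and a homogeneous basis of the local algebra of $f$, as explained in Section \ref{sec:t0}.

\begin{theorem}\label{t2}
The total descendant potential of every simple singularity satisfies
\[
(k+s_a)\frac{\partial\cF^{(g)}}{\partial x_{k,a}}=-\Res_{\lambda=0}\lambda^k\,\Omega_a^{(g)}(\lambda;\bt)\,d\lambda,
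\qquad g,k\ge0,\quad 1\le a\le N.
\]
\end{theorem}

\subsection{$\cW$-constraints}
We regard the Heisenberg vertex algebra $\cV$ of $\h$ as the ring of polynomials in the jets of an $\h$-valued series $\xi(\zeta)=\sum_k\xi^{(k)}\zeta^k/k!$. Thus $\alpha_{(-k-1)}1=(\alpha|\xi^{(k)})/k!$, and this state has weight $k+1$. Let $\cW\subset\cV$ be the common kernel of the screening operators $e^\beta_{(0)}$, $\beta\in\Delta$. Put
\begin{equation}\label{wa}
w_a=[\epsilon^{m_a+1}]\Big(\sum_{\chi\in O_a}\exp\int_{-\epsilon/2}^{\epsilon/2}(\chi|\xi(\zeta))\,d\zeta+\delta\,\epsilon^2\big(\xi(\epsilon/2)\,|\,\xi(-\epsilon/2)\big)\Big).
\end{equation}
Let $X(v,\lambda)$ be the twisted field of $v\in\cV$, with the dilaton shift included (see Section \ref{sec:fields}).

\begin{theorem}\label{t3}
The states $w_1,\dots,w_N$ freely generate $\cW$. The recursion of Theorem \ref{t2} coincides with the system
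\[
\Res_{\lambda=0}\lambda^kX(w_a,\lambda)\,\cD\,d\lambda=0,\qquad k\ge0,\quad1\le a\le N.
\]
\end{theorem}

The construction uses several ideas of other authors. Up to translation, the states \eqref{wa} are those found by I.~Frenkel \cite{Fr} and Bakalov--Milanov \cite{BM}. The reduction of $\cW$-constraints to Virasoro constraints at Morse points is the method of \cite{BM}, and linearising the generators at a Coxeter eigenvector is the method of \cite{LYZ}. Theorems \ref{t2} and \ref{t3} result from combining these with Mehta's basic invariants \cite{Me}. They concern central charge $N$ only; for free field realisations of exceptional $\cW$-algebras in general see \cite{IIM}. The lower bounds in Sections \ref{sec:4} and \ref{sec:5} use different arguments, all in genus $0$. The second of them adapts a classical idea from functional transcendence, namely that algebraic relations are preserved by the Zariski closure of a monodromy group.

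\section{Conformal Frobenius structure}

Adding squares of new variables to $f$ does not change the objects below. We therefore take $f$ to be a function of $n=2l+1\ge3$ variables, and increase $l$ when necessary. The primitive form $\omega$ is a holomorphic volume form which makes $B$ a Frobenius manifold \cite{S2,He}. Its semi-simple points are dense. Flat coordinates identify all tangent spaces with one vector space $H$, with pairing $(\ ,\ )$, unit $1$ and dual bases $\phi_a,\phi^a$. The Kodaira--Spencer map identifies the algebra $(H,\bullet_t)$ with the direct sum of the local algebras of the critical points of $F_t$. If $E$ is the Euler field and $\theta$ the skew-symmetric grading operator, then the connection
\begin{equation}\label{conn}
\nabla_a=\partial_a-z^{-1}\phi_a\bullet,\qquad\nabla_z=\partial_z-z^{-1}\theta+z^{-2}E\bullet
\end{equation}
is flat. Here $\partial_a$ is the flat vector field $\phi_a$.

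The coefficients of $\cA_t$ are holomorphic on $B$ \cite[Theorem 1.1]{M2}. The potential is \emph{tame}: a monomial $t_{k_1,a_1}\cdots t_{k_r,a_r}$ occurs in $\cF^{(g)}$ only if $2g-2+r>0$ and $\sum k_i\le3g-3+r$. Hence each coefficient of $L_{k,a}\cA_t$ is a finite sum. Dividing \eqref{def} by $\cA_t$ and setting $\hbar=0$ gives
\begin{equation}\label{genus0}
p_{k,a}=\sum_{|\bi|+|\bj|\ge2}b_{k,a}^{0,\bi,\bj}\,\bt^{\bi}\,\mathbf p^{\bj},\qquad\text{where }p_{k,a}=\partial_{k,a}\cF^{(0)}.
\end{equation}

\subsection{The periods}
For a cycle $\alpha$ in the Milnor fibre $\{F_t=\lambda\}$, the period vectors $I^{(k)}_\alpha(t,\lambda)\in H$, $k\in\mathbb Z$, are defined by
\begin{equation}\label{periods}
(I^{(k)}_\alpha,\varphi)=-(2\pi)^{-l}\partial_\varphi\partial_\lambda^{k+l}\int_\alpha d^{-1}\omega
=(2\pi)^{-l}\partial_\lambda^{k+l}\int_\alpha\frac{\omega_\varphi}{dF_t},\qquad\varphi\in H.
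\end{equation}
Here $\omega_\varphi$ is the holomorphic $n$-form obtained by carrying out the differentiation along $\varphi$, and $\omega_1=\omega$. Let $(\ |\ )$ be $(-1)^l$ times the intersection form. We use the following known facts (see \cite{S2,M1,M2}). First,
\begin{gather}
\partial_\lambda I^{(k)}_\alpha=I^{(k+1)}_\alpha,\qquad
(\lambda-E\bullet)I_\alpha^{(k+1)}=(\theta-k-\tfrac12)I^{(k)}_\alpha,\label{ode}\\
(I^{(0)}_\alpha,(\lambda-E\bullet)I^{(0)}_\beta)=(\alpha|\beta).\label{saito}
\end{gather}
Next, call $t$ \emph{generic} if $F_t$ has $N$ distinct critical values $u_i$, and let $\beta_i$ be a cycle vanishing over $u_i$. Near $u_i$ the vector $(\lambda-u_i)^{k+1/2}I^{(k)}_{\beta_i}$ is holomorphic, and so is $I^{(k)}_\alpha$ if $(\alpha|\beta_i)=0$. Finally, by \cite[Section 3.4]{M1},
\begin{equation}\label{res-generic}
\frac12\sum_i\Res_{\lambda=u_i}(I^{(k)}_{\beta_i},\varphi)(I^{(k')}_{\beta_i},\varphi')\,d\lambda=(-1)^k\delta_{k+k',0}\,(\varphi,\varphi').
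\end{equation}

\subsection{Invariant polynomials}\label{sec:inv}
The polynomials $S_a$ generate the ring of Weyl group invariants. In type $A$ they are multiples of the power sums. In type $D$ the vector representation gives the even power sums of the standard coordinates. A half-spin representation gives $\pm\xi_1\cdots\xi_N$ plus a symmetric polynomial in the $\xi_i^2$, since its character is $2^{N-1}(\prod\cosh(\xi_i/2)\pm\prod\sinh(\xi_i/2))$. In type $E$ we use the theorem that the power sums of degrees $m_a+1$ of the $27$, $56$ and $240$ linear forms are basic invariants \cite{Me}. The term with $\delta$ only rescales the quadratic invariant.

The Jacobian of the $S_a$ is therefore a non-zero multiple of the product of the positive roots. No root is orthogonal to $\gamma$ \cite{Ko}, so the $\gamma_a$ form a basis. Equivariance of the gradient gives $\sigma\gamma_a=\eta^{m_a}\gamma_a$. Recall also that $1\le m_a\le h-1$, and that each extreme value occurs once.

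\subsection{Simple critical points}
Let $c$ be a simple critical point of $F_t$, with critical value $u_c$. Its vanishing cycles form a root system in the homology $\h_c$ of its local Milnor fibre. We apply the notation of Section \ref{sec:ADE} to this root system, and omit the index $c$ when only one point is involved. Define $\pi^{(k)}_\varphi(\lambda)\in\h_c$ by
\[
(\pi^{(k)}_\varphi|\alpha)=(I^{(k)}_\alpha,\varphi)\quad\text{for }\alpha\in\h_c,\qquad\text{and put}\quad y=-\pi_1^{(-1)}.
\]
These vectors are also defined for $t'$ near $t$ and $\lambda$ in a fixed small disc around $u_c$. They ramify only at the critical values of $F_{t'}$ that arise from $c$, and their monodromy is given by the Weyl group. Along the boundary of the disc it is a Coxeter element $\sigma$ \cite{AGV}.

\begin{lemma}\label{expansion}
At the point $t$ we have
\[
\pi^{(k)}_\varphi\in(\lambda-u)^{-k-1+1/h}\,\h\{(\lambda-u)^{1/h}\},
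\]
and the coefficient of $(\lambda-u)^{j/h}$ lies in the $\eta^j$-eigenspace of $\sigma$. In particular no integer exponents occur. Moreover, $y=(\lambda-u)^{1/h}\gamma+\cdots$ with $\gamma\ne0$.
\end{lemma}
\begin{proof}
Choose coordinates at $c$ in which $F_t-u$ is weighted homogeneous of weight $1$. The weights of the coordinates add up to $l+1/h$. If $x^{\bi}$ has weight $s$, then $\int_\alpha x^{\bi}dx/dF_t$ is a constant times $(\lambda-u)^{l-1+1/h+s}$. By \eqref{periods} this gives the lower bound for the exponents. The monodromy $\sigma$ has order $h$ and no eigenvalue $1$, which gives the assertions on the coefficients. The form $dx/dF_t$ has a non-zero class in the cohomology of the local Milnor fibre, because a monomial basis of the local algebra gives a basis of that cohomology \cite{AGV}. Since $\omega$ does not vanish at $c$, we get $\gamma\neq0$.
\end{proof}

\begin{lemma}\label{residue}
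If all critical points of $F_t$ are simple, then
\[
\sum_c\Res_{\lambda=u_c}(\pi^{(k)}_\varphi|\pi^{(k')}_{\varphi'})\,d\lambda=(-1)^k\delta_{k+k',0}\,(\varphi,\varphi').
\]
\end{lemma}
\begin{proof}
The integrands are single-valued. Write each residue as an integral over a fixed circle and move $t$ to a nearby generic point. The components orthogonal to $\beta_i$ contribute no residue at $u_i$, so the sum becomes \eqref{res-generic}. The lemma follows by continuity.
\end{proof}

\section{Heisenberg vertex operator algebra}

\subsection{Generators of the $\cW$-algebra}
For a root $\beta$ write $\cV=\cV_\beta\otimes\cV_{\beta^\perp}$, and let $\Vir_\beta\subset\cV_\beta$ be the vertex subalgebra generated by $(\beta|\xi)^2/4$. The kernel of $e^\beta_{(0)}$ on $\cV$ is $\Vir_\beta\otimes\cV_{\beta^\perp}$. In particular $\cW$ is fixed by the Weyl group. It is known that $\cW$ is freely generated by some states of weights $m_a+1$. For these facts see \cite{FF,FKRW} and the summary in \cite{BM}.

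\begin{lemma}\label{generators}
The states $w_a$ freely generate $\cW$. Each monomial of $w_a$ contains an even number of derivatives, and the part without derivatives is $S_a(\xi)$.
\end{lemma}
\begin{proof}
The second sentence is clear from \eqref{wa}. The series in \eqref{wa} are obtained by applying the translation $e^{-\epsilon\partial/2}$ to the generating series of the elements of $\cW$ given in \cite[Section 2.4]{BM}. We recall why they lie in $\cW$. Put $Y=\exp\frac12\int_{-\epsilon/2}^{\epsilon/2}(\beta|\xi(\zeta))d\zeta$. Up to a power of $\epsilon$ and an additive constant, the series
\[
Y+Y^{-1},\qquad Y^2+Y^{-2}+\tfrac12\epsilon^2(\beta|\xi(\epsilon/2))(\beta|\xi(-\epsilon/2))
\]
are the $\mathfrak{sl}_2$-invariant contractions of two vertex operators from the doublet $e^{\pm\beta/2}$ and from the triplet $e^{\pm\beta},\beta$ respectively. So their coefficients lie in $\Vir_\beta$. Every $\chi\in O_a$ other than $\pm\beta$ satisfies $(\chi|\beta)\in\{0,\pm1\}$. Grouping $\chi$ with its reflection in $\beta$ expresses the series in \eqref{wa} as a combination of these two series and $1$, with coefficients in $\cV_{\beta^\perp}[\![\epsilon]\!]$.

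Filter $\cV$ by polynomial degree. The leading term of a normally ordered monomial in the $\partial^kw_a$ is the same commutative monomial in the $\partial^kS_a$. These monomials are linearly independent, because the $S_a$ are local coordinates at $\gamma$. Comparing graded dimensions shows that the ordered monomials in the $\partial^kw_a$ form a basis of $\cW$.
\end{proof}

\subsection{Twisted representation}\label{sec:fields}
Let $c$ be a simple critical point of $F_t$, and let $\cV$ and $\cW$ be attached to $\h=\h_c$. Put
\[
\Phi^-=\sum_{k,a}\pi^{(-k)}_{\phi_a}\,t_{k,a},\qquad
\Phi^+=\sum_{k,a}(-1)^{k+1}\pi^{(k+1)}_{\phi^a}\,\hbar\partial_{k,a},\qquad\Phi=\Phi^-+\Phi^+.
\]
The dilaton shift subtracts the unit from $\sum_at_{1,a}\phi_a$, so it replaces $\Phi$ by $\Psi=y+\Phi$. The propagator is
\begin{equation}\label{P}
P_{\alpha\beta}(\lambda,\mu)=\partial_\mu\,\frac{(I^{(0)}_\alpha(\lambda),(\mu-E\bullet)I^{(0)}_\beta(\mu))-(\alpha|\beta)}{\lambda-\mu}.
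\end{equation}
It is regular on the diagonal by \eqref{saito}. By \eqref{ode},
\[
(\lambda-\mu)^2P_{\alpha\beta}+(\alpha|\beta)=\Big(I^{(0)}_\alpha(\lambda),\big(\tfrac{\lambda+\mu}2-E\bullet+(\lambda-\mu)\theta\big)I^{(0)}_\beta(\mu)\Big),
\]
so $P_{\alpha\beta}(\lambda,\mu)=P_{\beta\alpha}(\mu,\lambda)$. For $v=\prod_{i=1}^r(\alpha_i|\xi^{(k_i)})$ define
\begin{equation}\label{wick}
X(v,\lambda)=\prod_{i=1}^r(\hbar^{1/2}\partial_{\lambda_i})^{k_i}
\sum_J\prod_{\{i,j\}\in J}\hbar P_{\alpha_i\alpha_j}(\lambda_i,\lambda_j)\ {:}\prod_{i\in J'}(\alpha_i|\Psi(\lambda_i)){:}\ \Big|_{\lambda_1=\dots=\lambda_r=\lambda}.
\end{equation}
Here $J$ runs over the sets of disjoint pairs in $\{1,\dots,r\}$, and $J'$ consists of the unpaired indices. This is the field of \cite{BM,M} multiplied by $\hbar^{\operatorname{wt}(v)/2}$. Analytic continuation acts on it through the Weyl group action on $v$.

\begin{proposition}\label{regular}
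If $w\in\cW$, then the coefficients of $X(w,\lambda)\cA_t$ are holomorphic at $\lambda=u_c$.
\end{proposition}
\begin{proof}
The coefficients are single-valued. Their integrals against powers of $\lambda$ over a fixed circle around $u_c$ are continuous in $t$. So we may replace $t$ by a nearby generic point, and prove regularity at each critical value $u_i$ arising from $c$. Let $\beta=\beta_i$, and expand all functions at $u_i$.

We first compute a commutator. Put $b_k=(I_\alpha^{(k)}(\lambda),(\mu-E\bullet)I_\beta^{(-k)}(\mu))$. Equation \eqref{ode} and the skew-symmetry of $\theta$ give
\[
(\lambda-\mu)\big(I_\alpha^{(k+1)}(\lambda),I_\beta^{(-k-1)}(\mu)\big)=-b_k-b_{k+1}.
\]
Since $b_k$ is divisible by $(\mu-u_i)^{k-1/2}$, the alternating sum over $k\ge0$ telescopes. Dividing it by $\lambda-\mu$ and differentiating in $\mu$, we obtain
\begin{equation}\label{comm}
\big[(\alpha|\Phi^+(\lambda)),(\beta|\Phi^-(\mu))\big]=\hbar\Big(\frac{(\alpha|\beta)}{(\lambda-\mu)^2}+P_{\alpha\beta}(\lambda,\mu)\Big),
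\end{equation}
expanded in powers of $(\mu-u_i)^{1/2}$.

By tameness, $\cA_t$ lies in $\mathbb V=\C[\hbar^{-1/2}\bt](\!(\hbar^{1/2})\!)$. The operator $(\beta|\Psi(\lambda))$ sends polynomials to Laurent series in $(\lambda-u_i)^{1/2}$ with polynomial coefficients. By \eqref{comm} with $\alpha=\beta$, it is $\hbar^{1/2}$ times a twisted Heisenberg field. Wick's theorem then shows that \eqref{wick}, up to the stated powers of $\hbar$, is the twisted representation of $\cV_\beta$ generated by this field (cf.\ \cite[Section 6]{BM}). Its modes extend $\hbar$-adically to $\mathbb V$, and its restriction to $\Vir_\beta$ is untwisted.

Split the Virasoro field $X((\beta|\xi)^2/4,\lambda)$ into its regular part $V_+$ and its polar part $V_-$ at $u_i$. By \cite[Section 3.3]{M1} we have $V_-\cA_t=0$. Up to scalar factors, the fields of $\Vir_\beta$ are spanned by those obtained from the identity by repeating the operations
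\[
X\longmapsto(\partial_\lambda^kV_+)X+X(\partial_\lambda^kV_-).
\]
By induction, $X(v',\lambda)\cA_t\in\mathbb V[\![\lambda-u_i]\!]$ for every $v'\in\Vir_\beta$.

If $v''\in\cV_{\beta^\perp}$, the operator $X(v'',\lambda)$ has holomorphic coefficients at $u_i$. For $\alpha\perp\beta$ we may differentiate \eqref{comm} and set $\mu=\lambda$. Wick's theorem therefore gives
\[
X(v'v'',\lambda)=X(v'',\lambda)X(v',\lambda).
\]
Since $w$ is a finite sum of such products $v'v''$, the proposition follows.
\end{proof}

\subsection{Global recursion}
By Lemma \ref{generators} and \eqref{wick}, the operator $X(w_j,\lambda)$ contains only integer powers of $\hbar$, and
\begin{equation}\label{split}
X(w_j,\lambda)=S_j(y)+(\grad S_j(y)\,|\,\Phi)+\widetilde X_{c,j}(\lambda),
\end{equation}
where the terms of $\widetilde X_{c,j}$ have degrees between $2$ and $m_j+1$. By Lemma \ref{expansion},
\begin{equation}\label{grad}
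\grad S_j(y)=(\lambda-u_c)^{m_j/h}\big(\gamma_j+O((\lambda-u_c)^{1/h})\big).
\end{equation}
These vectors form a basis for $\lambda\ne u_c$ close to $u_c$. We define the \emph{kernel} of the recursion by
\begin{equation}\label{kernel}
\pi^{(-k-1)}_{\phi_a}(\lambda)=\sum_jK_{k,a}^{c,j}(\lambda)\,\grad S_j(y(\lambda)).
\end{equation}
By Cramer's rule, $K^{c,j}_{k,a}$ is a polynomial in the periods divided by $\prod_{\alpha>0}(\alpha|y)$.

\begin{theorem}\label{t4}
If all critical points $c$ of $F_t$ are simple, then
\begin{equation}\label{global}
\hbar\,\partial_{k,a}\cA_t=-\sum_c\sum_j\Res_{\lambda=u_c}K^{c,j}_{k,a}(\lambda)\,\widetilde X_{c,j}(\lambda)\,\cA_t\,d\lambda.
\end{equation}
\end{theorem}
\begin{proof}
All vectors in \eqref{kernel} have monodromy $\sigma$, so $K^{c,j}_{k,a}$ is single-valued. By Lemma \ref{expansion} and \eqref{grad}, its order at $u_c$ is at least $(1-m_j)/h>-1$. Hence it is holomorphic. The function $S_j(y)$ is single-valued and bounded, so it is holomorphic too.

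Apply \eqref{split} to $\cA_t$, multiply by $K^{c,j}_{k,a}$, and sum the residues over $c$ and $j$. The left side gives zero by Proposition \ref{regular}, and so does the first term on the right. The second term gives
\[
\sum_c\Res_{\lambda=u_c}(\pi^{(-k-1)}_{\phi_a}|\Phi)\,\cA_t\,d\lambda=\hbar\,\partial_{k,a}\cA_t
\]
by Lemma \ref{residue}.
\end{proof}

The order of \eqref{global} is at most the largest Coxeter number of a critical point. This proves the existence statement in Theorem \ref{t1}(a).

\subsection{Proof of Theorems \ref{t2} and \ref{t3}}\label{sec:t0}
Let $f$ be simple and $t=0$. Then $E\bullet=0$, the eigenvalues of $\theta$ are $s_a-\frac12$, and $y=\lambda^{1/h}\gamma$. Rescaling $\omega$ makes $\gamma$ any prescribed non-zero vector of the one-dimensional $\eta$-eigenspace. By \eqref{ode} and Lemma \ref{residue}, the map $\varphi\mapsto\pi^{(0)}_\varphi(1)$ is an isometry $H\to\h$ which takes the eigenspaces of $\theta$ to those of $\sigma$. Choose the homogeneous basis $\phi_a$ corresponding to $\gamma_a$. Then
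\[
\pi^{(-k)}_{\phi_a}=\frac{\lambda^{k-1+s_a}}{(s_a)_k}\,\gamma_a,\qquad
(-1)^{k}\pi^{(k)}_{\phi^a}=(s_a)_{k}\,\lambda^{-k-s_a}\gamma^a,\qquad k\ge0.
\]
Hence $\Phi$ and $\Psi$ are the operators of Section \ref{sec:ADE}. Formula \eqref{P} becomes
\[
P_{\alpha\beta}+\frac{(\alpha|\beta)}{(\lambda-\mu)^2}
=\sum_a(\alpha|\gamma^a)(\beta|\gamma_a)\,\partial_\mu\frac{(\mu/\lambda)^{s_a}}{\lambda-\mu}
=\partial_\lambda\partial_\mu\sum_{j=0}^{h-1}(\alpha|\sigma^j\beta)\log(\lambda^{1/h}-\eta^j\mu^{1/h}).
\]
The second equality follows by expanding in $(\mu/\lambda)^{1/h}$ and summing over $j$. This proves \eqref{P0}.

When \eqref{wick} is applied to an exponential in \eqref{wa}, the pairings contribute the factor
\[
\exp\Big(\frac12\int_{\lambda_-}^{\lambda_+}\!\!\int_{\lambda_-}^{\lambda_+}P_{\chi\chi}(\mu,\mu')\,d\mu\,d\mu'\Big).
\]
By \eqref{P0} this equals $C_\chi$, because
\[
\frac{(u-\eta^jv)(v-\eta^ju)}{(1-\eta^j)^2uv}=1+\frac{(u-v)^2}{4uv\sin^2(\pi j/h)}.
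\]
Thus $X(w_a,\lambda)=X_a(\lambda)$. Finally, $\grad S_j(y)=\lambda^{s_j}\gamma_j$, so the kernel is $\delta_{j,a}\lambda^k/(s_a)_{k+1}$. Now \eqref{global} is the identity of Theorem \ref{t2}. By its proof, it is a multiple of the equation $\Res\lambda^kX(w_a,\lambda)\cD\,d\lambda=0$. Together with Lemma \ref{generators} this proves Theorem \ref{t3}.\qed

\subsection{Example}
The proof of Theorem \ref{t4} applies to any homogeneous states of $\cW$ which have an even number of derivatives in each monomial and basic invariants as leading terms. In type $A$ one may take the elementary symmetric polynomials $e_2,\dots,e_h$ in the weights $\chi_1,\dots,\chi_h$ of the standard representation \cite{M}. Put $\kappa=\pi^{(-k-1)}_{\phi_a}$, and let a subscript $i$ denote the pairing with $\chi_i$. The expression
\[
\sum_i\kappa_i\,\frac{\prod_j(y_j+\xi_j-y_i)}{\prod_{j\ne i}(y_j-y_i)}
=\sum_i\ \sum_{J\subset\{1,\dots,h\}\setminus\{i\}}\kappa_i\,\xi_i\prod_{j\in J}\frac{\xi_j}{y_j-y_i}
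\]
is a combination of $1$ and the $e_r(y+\xi)$. It vanishes at $\xi=0$ and has linear part $(\kappa|\xi)$. It therefore equals $\sum_rK^r\,(e_r(y+\xi)-e_r(y))$, where $K^r$ is the kernel for these generators. The terms with $J\ne\emptyset$ form the Bouchard--Eynard sum of \cite{M}. This recovers Theorems 1.1 and 1.3 of \cite{M} without the combinatorial identity in the appendix of that paper.

\section{The order of the recursion and the Coxeter number}\label{sec:4}

Here we complete the proof of Theorem \ref{t1}(a). Assume that all critical points of $F_t$ are simple. Fix one of them, $c$, with Coxeter number $h$. We shall find a line along which $d\cF^{(0)}$ vanishes to order exactly $h$.

Associate with $\varphi\in H$ the terms with negative exponents in the expansions of $\pi^{(0)}_\varphi$ at all critical points. By Lemma \ref{expansion} this is a linear map to a space of dimension $\sum_{c'}\dim\h_{c'}=N$. If $\varphi$ is in its kernel, the residues in Lemma \ref{residue} with $k=k'=0$ vanish for every $\varphi'$, so $\varphi=0$. Hence the map is bijective. Choose $\varphi$ such that
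\[
\pi^{(0)}_\varphi=(\lambda-u_c)^{-1/h}\,\bar\gamma+(\text{positive powers})\quad\text{at }c,\qquad\sigma\bar\gamma=\eta^{-1}\bar\gamma\ne0,
\]
and such that only positive powers occur at the other critical points. Let $p_{k,a}(\epsilon)$ be the value of $\partial_{k,a}\cF^{(0)}$ at the point where $\sum_bt_{0,b}\phi_b=\epsilon\varphi$ and all other variables vanish.

\begin{lemma}\label{contact}
The least order of vanishing of the series $p_{k,a}(\epsilon)$ is $h$.
\end{lemma}
\begin{proof}
Consider $S_j(y+\epsilon\pi^{(0)}_\varphi)$ at each critical point. Its coefficients are single-valued, and at the points other than $c$ they are bounded. At $c$ the coefficient of $\epsilon^i$ has order at least $(m_j+1-2i)/h$. This exceeds $-1$ unless $i=m_j+1=h$. So the only pole in all these polynomials is the term
\begin{equation}\label{pole}
\epsilon^h\,S_j(\bar\gamma)\,(\lambda-u_c)^{-1},\qquad m_j=h-1,
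\end{equation}
at $c$. The invariants of degree less than $h$ vanish at $\bar\gamma$, since they are $\sigma$-invariant. The basic invariants have no common zero except $0$, so \eqref{pole} is non-zero.

Let $e$ be the least order in question, possibly infinite, and put
\[
\rho=\sum_{k,a}(-1)^{k+1}\pi^{(k+1)}_{\phi^a}p_{k,a}(\epsilon)=O(\epsilon^e).
\]
The genus-$0$ part of Proposition \ref{regular} says that $S_j(y+\epsilon\pi^{(0)}_\varphi+\rho)$ is holomorphic. If $e>h$ the pole \eqref{pole} would survive, so $e\le h$.

The genus-$0$ part of \eqref{global} reads
\[
p_{k,a}(\epsilon)=-\sum_{c',j}\Res_{\lambda=u_{c'}}K^{c',j}_{k,a}\Big(S_j(y+\epsilon\pi^{(0)}_\varphi+\rho)-S_j(y)-(\grad S_j(y)\,|\,\epsilon\pi^{(0)}_\varphi+\rho)\Big)d\lambda.
\]
The bracket is at least quadratic in $\epsilon\pi^{(0)}_\varphi+\rho$, so $\rho$ can be dropped from it modulo $\epsilon^{e+1}$. What remains is holomorphic modulo $\epsilon^h$. If $e<h$, all the $p_{k,a}$ would be $O(\epsilon^{e+1})$, a contradiction.
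\end{proof}

Now take any recursion, and choose $(k,a)$ for which $p_{k,a}(\epsilon)$ has order $h$. Restrict \eqref{genus0} to our line. The terms with $\bj\ne0$ are $O(\epsilon^{h+1})$. Hence $L_{k,a}$ contains a monomial $\bt^{\bi}$ with $|\bi|=h$. Since $c$ was arbitrary, Theorem \ref{t1}(a) follows.

\section{Non-simple critical points}\label{sec:5}

In this section we prove Theorem \ref{t1}(b). We define an obstruction in terms of the Lagrangian cone and show that it excludes a finite order recursion at limit points. We then produce the obstruction at simple elliptic critical points, to which every non-simple point deforms.

\subsection{The Lagrangian cone}
Put $\cH=H(\!(z)\!)$ and $\cH_-=z^{-1}H[z^{-1}]$, and write $z$ for $z\cdot1\in\cH$. Introduce coordinates on $\cH$ by
\[
\bff=-z+\sum_{k,a}t_{k,a}\phi_az^k+\sum_{k,a}p_{k,a}\phi^a(-z)^{-k-1}.
\]
Throughout, $A$ is a finite-dimensional commutative local $\C$-algebra with maximal ideal $\m$. Let $\cL_t(A)$ be the set of $\bff\in-z+\m\otimes\cH$ which satisfy $p_{k,a}=\partial_{k,a}\cF^{(0)}(\bt)$. These equations make sense by tameness. Define $T(\tau)\in\End(H)[z^{-1}][\![\tau]\!]$ by
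\begin{equation}\label{T}
z\,\partial T/\partial\tau_a=-T\circ(\phi_a\bullet_{t+\tau}),\qquad T(0)=1.
\end{equation}
We use Givental's description of the genus-$0$ theory \cite{G2}, \cite[Appendix 2]{CG}. It says that $\cL_t(A)$ consists exactly of the vectors
\begin{equation}\label{cone}
\bff=T(\tau)\,zq,\qquad\tau\in\m\otimes H,\quad q\in-1+\m\otimes H[\![z]\!].
\end{equation}
The pair $(\tau,q)$ is determined by $\bff$, since $\bff=-z+\tau+z(q+1)$ to first order.

For $r\ge1$ put
\[
\cM_r=H[z,z^{-1}]^{\otimes r},\qquad\cM_r^+=(zH[z])^{\otimes r}.
\]
The tensor products are over $\C$, so these are modules over $R=\C[z_1,\dots,z_r]$. The operators $\nabla_a$ act on $\cM_r$-valued functions on $B$ by the Leibniz rule, and \eqref{T} gives
\begin{equation}\label{taylor}
\partial_\tau^{\bi}\big(T(\tau)^{\otimes r}m\big)=T(\tau)^{\otimes r}(\nabla^{\bi}m)(t+\tau).
\end{equation}
Let $\cN_r(t)\subset\cM_r$ be the span of the vectors $(\nabla^{\bi}m)(t)$ with $m\in\cM_r^+$. It is an $R$-submodule. A hat will denote extension of scalars to $\widehat R=\C[\![z_1,\dots,z_r]\!]$. There is a natural map $\cH^{\otimes r}\to\widehat\cM_r$, and by \eqref{cone} and \eqref{taylor},
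\begin{equation}\label{inN}
\bff^{\otimes r}\in A\otimes\widehat\cN_r(t)\qquad\text{for }\bff\in\cL_t(A).
\end{equation}
For $v\in\cH_-$ put
\[
\langle v\rangle_r=\frac{d}{d\epsilon}(-z+\epsilon v)^{\otimes r}\Big|_{\epsilon=0}\in\cM_r.
\]
This is an injective linear function of $v$. We call $t$ \emph{obstructed} if there is a non-zero $v\in\cH_-$ such that $\langle v\rangle_r\in\cN_r(t)$ for all $r$.

\begin{lemma}\label{limit}
Let $s\mapsto t(s)$ be a holomorphic map from a disc to $B$, with $t(0)=t$. If $t(s)$ is obstructed for uncountably many $s$, then every recursion for $\cA_t$ contains an operator of infinite order.
\end{lemma}
\begin{proof}
There is a $k_0$ such that, for uncountably many $s$, the vector $v$ can be chosen in $V=z^{-1}H\oplus\dots\oplus z^{-k_0}H$. Suppose that the finitely many operators $L_{k,a}$ with $k<k_0$ have order at most $r$, where $r\geq 2$.

The difference of the two sides of \eqref{genus0} is a polynomial function $\ell_{k,a}$ on $H[z,z^{-1}]$ of degree at most $r$. It vanishes at the points \eqref{cone} for which $q$ is a polynomial. Choose a linear function $\varrho$ on $H[z,z^{-1}]$ with $\varrho(-z)=1$ and $\varrho(\cH_-)=0$. Since \eqref{cone} is invariant under multiplication by $1+\m$, the homogeneous polynomial $\varrho(\bff)^r\ell_{k,a}(\bff/\varrho(\bff))$ vanishes at the same points. Write it as $\Lambda_{k,a}(\bff^{\otimes r})$, where $\Lambda_{k,a}$ is a symmetric linear function on $\cM_r$. Then
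\begin{equation}\label{diff}
\Lambda_{k,a}\langle v\rangle_r=p_{k,a}(v),\qquad v\in\cH_-.
\end{equation}
Each Taylor coefficient in $\tau$ of $\Lambda_{k,a}((T(\tau)zq)^{\otimes r})$ is a polynomial in $q\in H[z]$ vanishing to all orders at $q=-1$. So it is zero. By polarisation, $\Lambda_{k,a}\circ T(\tau)^{\otimes r}$ vanishes on $\cM_r^+$. By \eqref{taylor},
\begin{equation}\label{kills}
\Lambda_{k,a}\big(T(\tau)^{\otimes r}(\nabla^{\bi}m)(t+\tau)\big)=0\quad\text{in }\C[\![\tau]\!],\qquad m\in\cM_r^+.
\end{equation}

The space $\cN_r(t(s))$ is spanned by countably many holomorphic vectors $n_j(s)$ of the form $(\nabla^{\bi}m)(t(s))$. Hence there is a $j_0$ such that the span of $n_1(s),\dots,n_{j_0}(s)$ meets $\langle V\rangle_r$ non-trivially for uncountably many $s$. All these vectors lie in a fixed finite-dimensional space, and a holomorphic matrix has its generic rank outside a discrete set. So the intersection is also non-trivial over the field of meromorphic germs at $s=0$. Clearing denominators gives
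\[
s^e\langle v(s)\rangle_r=\sum_{j\le j_0}b_j(s)\,n_j(s),\qquad e\ge0,\quad b_j\in\C\{s\},\quad v\in V\{s\},\quad v(0)\ne0.
\]
Apply $\Lambda_{k,a}\circ T(t(s)-t)^{\otimes r}$, which takes values in $\C[\![s]\!]$. The right side vanishes by \eqref{kills}. Cancel $s^e$ and set $s=0$. By \eqref{diff} we get $p_{k,a}(v(0))=0$ for all $k<k_0$ and all $a$. Thus $v(0)=0$, a contradiction.
\end{proof}

The next lemma allows us to work with formal series in $z$, over which the critical points can be separated.

\begin{lemma}\label{completion}
We have $\widehat\cN_r(t)\cap\cM_r=\cN_r(t)$.
\end{lemma}
\begin{proof}
Let $\cN^{e}$ be the span of the vectors $(\nabla^{\bi}m)(t)$ with $m\in\cM_r^+$ and $|\bi|\le e$. Consider the finitely generated $R$-module
\[
Q=(z_1\cdots z_r)^{-e}\cM_r^+/\cN^e.
\]
It suffices to show, for every $e$, that the kernel $Q_0$ of $Q\to\widehat Q$ is zero. We have $Q_0=\bigcap_k(z_1,\dots,z_r)^kQ$. By Krull's theorem, the annihilator $\mathfrak a$ of $Q_0$ contains a polynomial that does not vanish at the origin.

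The operators $D_i=z_i^2\nabla_{z_i}$ preserve the $\cM_r^+$-valued functions on $B$, and they commute with the $\nabla_a$ because \eqref{conn} is flat. So they preserve $\cN^e$ and act on $Q$. For $b\in R$ we have $[D_i,b]=z_i^2\,\partial b/\partial z_i$. It follows that the $D_i$ preserve $Q_0$, and that $\mathfrak a$ is stable under the vector fields $z_i^2\partial/\partial z_i$. If the zero set of $\mathfrak a$ contains a point with $z_i\ne0$, it therefore contains the whole line through that point in the $i$-th coordinate direction. So a non-empty zero set would contain the origin. Hence $\mathfrak a=R$ and $Q_0=0$.
\end{proof}

\subsection{Simple elliptic critical points}
A critical point is \emph{simple elliptic} if, in suitable coordinates and up to an additive constant, the function is
\begin{equation}\label{elliptic}
g_\kappa=x_1^{a_1}+x_2^{a_2}+x_3^{a_3}+\kappa\,x_1x_2x_3+x_4^2+\dots+x_n^2,
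\end{equation}
where $(a_1,a_2,a_3)$ is $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$. The parameter $\kappa$ runs over the set $\Sigma\subset\C$, with finite complement, on which the critical point is isolated.

\begin{lemma}\label{nilpotent}
Suppose that $F_t$ has a simple elliptic critical point. Then there is a non-zero nilpotent $\C(\!(z)\!)$-linear operator $\nu$ on $\cH$ such that $\nu_1+\dots+\nu_r$ preserves $\widehat\cN_r(t)$ for every $r$. Here $\nu_i$ is $\nu$ acting on the $i$-th factor.
\end{lemma}
\begin{proof}
We first describe $\widehat\cN_r(t)$ in terms of differential forms. Let $\Omega^\bullet$ be the direct sum, over the critical points $c$ of $F_t$, of the spaces of germs of holomorphic forms at $c$. By the construction of the Frobenius structure (\cite{S2}; see \cite{LLS} for this formal version), the map $\varphi\mapsto[\omega_\varphi]$ gives an isomorphism
\[
\cH\cong\Omega^n(\!(z)\!)\big/(zd-dF_t\wedge)\,\Omega^{n-1}(\!(z)\!)=\bigoplus_c\cH_c.
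\]
It takes $H[\![z]\!]$ to the image of $\Omega^n[\![z]\!]$, and $\nabla_a$ to the Gauss--Manin connection. For $G\in\m\otimes\Omega^0$ put
\[
\Pi_G=\{[e^{-G/z}\psi]\ :\ \psi\in A\otimes\Omega^n[\![z]\!]\}\subset A\otimes\cH.
\]
The statement about the connection implies that $\Pi_G=T(\tau)(A\otimes H[\![z]\!])$ for $G=F_{t+\tau}-F_t$.

The space $\Pi_G$ does not change if $F_t+G$ is transformed by a coordinate change over $A$ which is the identity modulo $\m$. Indeed, such a change is the exponential of a vector field with coefficients in $\m$, and by Cartan's formula it alters $e^{-(F_t+G)/z}\psi$ by an exact form.

Fix local coordinates at each critical point. By a \emph{monomial} we mean a function or form which is a monomial at one critical point and zero at the others. The Kodaira--Spencer map is surjective, and the monomials span the local algebras. By induction on the powers of $\m$, every $F_t+G$ is therefore equivalent both to some $F_{t+\tau}$ and to some $F_t+\sum\varepsilon_jG_j$, with monomials $G_j$ and $\varepsilon_j\in\m$. By Nakayama's lemma, monomial forms $\psi$ generate $\Pi_G$ over $A[\![z]\!]$.

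It follows that $\widehat\cN_r(t)$ is the smallest $\widehat R$-submodule whose tensor product with $A$ contains $(z\Pi_G)^{\otimes r}$ for all $A$ and $G$. Expanding in the $\varepsilon_j$, we see that it is generated by the classes
\begin{equation}\label{classes}
\Big[z_1\cdots z_r\prod_{j=1}^e\Big(\sum_{i=1}^r\frac{G_j(x^{(i)})}{z_i}\Big)\,\psi_1(x^{(1)})\otimes\dots\otimes\psi_r(x^{(r)})\Big],\qquad e\ge0,
\end{equation}
where the $G_j$ and $\psi_i$ are arbitrary monomials.

Let $c_0$ be the simple elliptic point, and use coordinates in which $F_t-u_{c_0}=g_{\kappa_0}$. For $\kappa\in\Sigma$, let $\mathcal G_\kappa$ be the top cohomology of $zd-dg_\kappa\wedge$ on polynomial forms with coefficients in $\C[z,z^{-1}]$. This is a free $\C[z,z^{-1}]$-module of finite rank, and $\cH_{c_0}$ is obtained from $\mathcal G_{\kappa_0}$ by extending scalars to $\C(\!(z)\!)$. It is graded by weight, with $z$ and $g_\kappa$ of weight $1$. The graded pieces are vector bundles of finite rank on $\Sigma$, with Gauss--Manin connection
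\[
\nabla_\kappa=\partial_\kappa-x_1x_2x_3/z.
\]
The piece containing $[dx]$ is, as a flat bundle, the first cohomology of the elliptic curves $x_1^{a_1}+x_2^{a_2}+x_3^{a_3}+\kappa x_1x_2x_3=0$ in the weighted projective plane \cite{St,S1}. (Its monodromy also underlies the modularity results of \cite{MR}.) The $j$-invariant of these curves is a non-constant rational function of $\kappa$, and the monodromy around a pole of $j$ is not semi-simple.

Let $M$ be this monodromy on $\mathcal G_{\kappa_0}$, and let $\nu$ be the logarithm of its unipotent part. Both commute with $z$, and $\nu$ is nilpotent and non-zero. Extend $M$ by the identity, and $\nu$ by zero, to the other summands $\cH_c$.

Each expression \eqref{classes} makes sense for all $\kappa\in\Sigma$. It defines a single-valued holomorphic section $m(\kappa)$ of a flat bundle of finite rank. This bundle is a finite sum of tensor products of graded pieces of $\mathcal G_\kappa$ and constant subspaces of the other $\cH_c$. Let $U$ be the span of the vectors $(\nabla_\kappa^km)(\kappa_0)$, $k\ge0$. Up to sign these are again classes \eqref{classes}, with $k$ additional monomials $G_j=x_1x_2x_3$. So $U\subset\widehat\cN_r(t)$.

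By Taylor's formula and analytic continuation, $U$ is also the span of the values of $m$ in a flat frame on the universal cover of $\Sigma$. Since $m$ is single-valued, $U$ is invariant under $M^{\otimes r}$. It is therefore invariant under the logarithm of the unipotent part of $M^{\otimes r}$, which is $\nu_1+\dots+\nu_r$. This operator is $\widehat R$-linear, and we have shown that it sends each generator of $\widehat\cN_r(t)$ into $\widehat\cN_r(t)$.
\end{proof}

\begin{proposition}\label{obstructed}
If $F_t$ has a simple elliptic critical point, then $t$ is obstructed.
\end{proposition}
\begin{proof}
Let $\nu$ be as in Lemma \ref{nilpotent}, and put $A'=A[\varepsilon]/\varepsilon^2$. We claim that $\nu$ is not tangent to the cone. That is, there are $A$ and $\bff\in\cL_t(A)$ such that $(1+\varepsilon\nu)\bff\notin\cL_t(A')$.

Suppose otherwise. By the uniqueness of $(\tau,q)$ in \eqref{cone}, we then always have
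\[
(1+\varepsilon\nu)T(\tau)zq=T(\tau+\varepsilon\tau')\,z(q+\varepsilon q')
\]
for some $\tau'\in A\otimes H$ and $q'\in A\otimes H[\![z]\!]$. Put $\nu_\tau=T(\tau)^{-1}\nu\,T(\tau)$. By \eqref{T},
\[
\nu_\tau(zq)=zq'-\tau'\bullet q\in A\otimes H[\![z]\!].
\]
Take for $A$ the truncations of $\C[\![\tau,\epsilon]\!]$, and take $q=-1+\epsilon\varphi$ with $\varphi\in H$. We get $\nu_\tau\in z^{-1}\End(H)[\![z,\tau]\!]$. Hence $\nu_\tau$ has a lowest non-zero coefficient $\nu_*(\tau)$ with respect to $z$, and this coefficient is nilpotent.

Equation \eqref{T} gives $z\,\partial\nu_\tau/\partial\tau_a=[\phi_a\bullet,\nu_\tau]$. So $\nu_*$ commutes with every $\phi_a\bullet$, and is the operator of multiplication by $\nu_*(1)$. Thus $\nu_*(1)$ is a non-zero nilpotent element of the algebra $H[\![\tau]\!]$, and it lies in the kernel of the trace form. But the determinant of that form is non-zero, because semi-simple points are dense. This proves the claim.

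Choose $\bff$ as in the claim and put $\bff'=(1+\varepsilon\nu)\bff$. By \eqref{inN} and Lemma \ref{nilpotent}, we have $(\bff')^{\otimes r}\in A'\otimes\widehat\cN_r(t)$ for all $r$. Let $\bff''$ be the point of $\cL_t(A')$ with the same coordinates $\bt$ as $\bff'$. Then $w=\bff'-\bff''$ is a non-zero element of $\mathfrak n\otimes\cH_-$, where $\mathfrak n$ is the maximal ideal of $A'$. Let $k$ be the largest integer with $w\in\mathfrak n^k\otimes\cH_-$. We have
\[
\langle w\rangle_r\equiv(\bff')^{\otimes r}-(\bff'')^{\otimes r}\pmod{\mathfrak n^{k+1}},
\]
and the right side lies in $A'\otimes\widehat\cN_r(t)$. Apply a linear function on $A'$ which vanishes on $\mathfrak n^{k+1}$ and sends $w$ to a non-zero vector $v\in\cH_-$. Then $\langle v\rangle_r\in\widehat\cN_r(t)$ for all $r$. By Lemma \ref{completion}, the point $t$ is obstructed.
\end{proof}

\subsection{Proof of Theorem \ref{t1}(b)}
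Let $c$ be a non-simple critical point of $F_t$. We use two facts from the classification of singularities \cite{AGV,S1}. First, there are coordinates at $c$ in which all monomials of $F_t-u_c$ have weight at least $1$, for one of the three weight systems in \eqref{elliptic}. Second, such a germ is simple elliptic as soon as its part of weight $1$ has an isolated critical point.

It follows that $F_t+s\,g_0$ is simple elliptic at $c$ for all but finitely many $s$. The unfolding $F$ is versal at $(t,c)$, because the Kodaira--Spencer map is surjective. So there is a holomorphic map $s\mapsto t(s)$ with $t(0)=t$ such that $F_{t(s)}$ has a simple elliptic critical point for all small $s\ne0$. These points $t(s)$ are obstructed by Proposition \ref{obstructed}, and Lemma \ref{limit} completes the proof.\qed

\end{document}
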